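# The packing measure of the range of ψ-super Brownian motion, for every gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf R$ be the total range of a $d$-dimensional super Brownian motion with critical or subcritical branching mechanism $\psi$. Assuming that points are polar and that $\psi$ satisfies the regularity condition of Duhalde and Duquesne, we give an integral test that decides, for every doubling gauge, whether the packing measure of $\mathbf R$ is zero, positive and finite, or infinite. We deduce a necessary and sufficient condition for the existence of an exact packing measure. This settles the critical dimension: in particular, the range of the four-dimensional Dawson–Watanabe process has no exact packing measure. We also compute the packing dimension of $\mathbf R$ whenever the lower index $\gamma$ of $\psi$ exceeds $1$. The formula disproves the conjecture of Duhalde and Duquesne that this dimension is $d\wedge 2\gamma/(\gamma-1)$.

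## 1. Introduction

This paper determines the packing measure of the total range of $\psi$-super Brownian motion for all doubling gauges, including in the critical dimension. It also determines the packing dimension of the range.

We first recall what is known. For quadratic branching, the exact Hausdorff gauge of the range was found by Dawson, Iscoe and Perkins [1] for $d\ge5$, and by Le Gall [11] for the critical dimension $d=4$. Duquesne [3] proved that $r^4(\log\log 1/r)^{-3}$ is an exact packing gauge for $d\ge5$. To our knowledge, the packing measure has not been determined for $d=4$. Packing tests are known for related sets: see Le Gall and Taylor [13] for planar Brownian motion, Fristedt and Taylor [7] for subordinators, and Le Gall, Perkins and Taylor [12] for the support of super Brownian motion at a fixed time. For general $\psi$, Duquesne and Le Gall [5] computed the Hausdorff dimension of the range. The closest work to ours is that of Duhalde and Duquesne [2], described below.

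Fix a branching mechanism
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\pi(dx),\qquad \alpha,\beta\ge0,\quad \int(x\wedge x^2)\,\pi(dx)<\infty .$$
Its lower and upper indices are $\gamma=\liminf_{\lambda\to\infty}\log\psi(\lambda)/\log\lambda$ and the corresponding upper limit $\eta$. Let $\delta$ be the supremum of those $c$ for which $\inf_{s,\lambda\ge1}s^{-c}\psi(s\lambda)/\psi(\lambda)>0$. Then $1\le\delta\le\gamma\le\eta\le2$. We always assume $\gamma>1$.

Let $(Z_t)$ be a $\psi$-super Brownian motion in $\mathbb R^d$ started from a non-zero finite measure. Its total range and occupation measure are
$$\mathbf R=\bigcup_{\varepsilon>0}\overline{\bigcup_{t\ge\varepsilon}\operatorname{supp}Z_t},\qquad \mathbf M=\int_0^\infty Z_t\,dt .$$
Put $\varphi=\psi'\circ\psi^{-1}$. For $r\le r_*$, where $r_*$ is a small constant whose value plays no role, set
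$$q(r)=(\psi')^{-1}(r^{-2}),\qquad m(r)=1/\varphi^{-1}(r^{-2}).$$
A *gauge* is a continuous increasing function $g$, defined near $0$, with $g(0+)=0$ and $g(2r)\le C_g\,g(r)$. We write $\mathcal P_g$ for the $g$-packing measure.

Under the assumption $\delta>1$, it is proved in [2] that $\mathbf M$ is a multiple of a packing measure on $\mathbf R$ if $d>2\gamma/(\gamma-1)$, and that $\dim_p\mathbf R=2\gamma/(\gamma-1)$ if $d>2\delta/(\delta-1)$. Comment 1.3 of [2] conjectures that $\dim_p\mathbf R=d\wedge2\gamma/(\gamma-1)$ whenever $\gamma>1$. Our first result gives the true value. We state it for $d\ge3$, since for $d\le4$ the Hausdorff dimension is already $d$ by [5].

**Theorem 1.1.** *Assume $\gamma>1$ and $d\ge3$. Almost surely,*
$$\dim_p\mathbf R=\limsup_{r\to0}\frac1{\log(1/r)}\,\log\ \min_{r\le\rho\le r_*}\frac{(\rho/r)^d}{m(\rho)} .\tag{1.1}$$

**Comment 1.1.** Keeping only $\rho=r$ and $\rho=r_*$ gives the conjectured value as an upper bound. The intermediate scales can make it strict. For $0<\tau<1/2$ and $\lambda_k=2^{2^k}$, define $\psi$ by $\psi(0)=0$ and
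$$\psi'(\lambda)=\sum_{k\ge0}\lambda_k^{-1/2}\,\lambda\,(1+\lambda/\lambda_k)^{\tau-1}.\tag{1.2}$$
We check in Section 4.3 that $\delta=1+\tau$, that $2\gamma/(\gamma-1)=8-4\tau$, and that
$$\dim_p\mathbf R=8-\frac8{d-2}\qquad\text{for }6\le d\le2+2/\tau .$$
So the conjecture fails in every dimension $d\ge7$, even with $\delta>1$. For instance, $\tau=1/4$ and $d=8$ give $20/3$ instead of $7$. Talagrand and Xiao [15] found a similar defect for Gaussian images of deterministic sets.

We turn to packing measures. For $d\ge3$ set
$$p=\frac2{d-2},\qquad \ell(\lambda)=\frac{\psi(\lambda)}{\lambda^{d/(d-2)}},\qquad \Lambda(\lambda)=1+\int_1^{\lambda\vee1}\ell(s)\,\frac{ds}s .$$
Our assumption is
$$\delta>1\qquad\text{and}\qquad\Lambda(\infty)=\infty .\tag{A}$$
The second condition forces $d\ge4$, and it says exactly that points are polar (Lemma 3.3). When points are not polar, $\mathbf R$ has positive volume with positive probability, and on that event the packing measure is governed by $\limsup_{r\to0}r^{-d}g(r)$.

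For $a>0$, let $u_a$ be the radial solution of
$$\tfrac12\Delta u=\psi(u),\qquad u_a(1)=a,\qquad u_a(\infty)=0,\tag{1.3}$$
viewed as a function of the radius and continued inwards until it explodes. For $r<1$, let $U(r)$ be the value of $a$ for which it explodes at radius $r$. For a gauge $g$, let $E_g(r)$ be the unique positive solution of
$$E=r\sqrt{\varphi(E/g(r))}.$$
With $r_n=2^{-n}$, define
$$I_n(g)=\{a\in(0,U(r_n)):u_a(r_n)>r_n^2/g(r_n)\},$$
$$J(g)=\int_0^\infty\sup_{n\ge n_0}\Big(\frac{g(r_n)}{r_n^d}\,e^{-E_g(r_n)}\,\mathbf 1_{I_n(g)}(a)\Big)\,da .$$
The finiteness of $J(g)$ does not depend on the large integer $n_0$, and $J(Ag)$ is non-decreasing in the constant $A>0$. The following is our main result.

**Theorem 1.2.** *Assume (A) and let $g$ be any gauge.*

*(i) If $J(Ag)<\infty$ for all $A>0$, then $\mathcal P_g(\mathbf R)=0$ a.s.*

*(ii) If $J(Ag)=\infty$ for all $A>0$, then $\mathcal P_g(\mathbf R)=\infty$ a.s.*

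*(iii) Otherwise, there is a constant $\kappa\in(0,\infty)$, depending only on $d$, $\psi$ and $g$, such that $\mathbf M=\kappa\,\mathcal P_g(\,\cdot\cap\mathbf R)$ a.s.*

One integral decides whether case (iii) occurs for some gauge. Set
$$H(r)=\int_r^{r_*}\frac{m(s)}{s^d}\,dU(s).$$

**Theorem 1.3.** *Assume (A).*

*(i) If $H(0+)=\infty$, then case (iii) of Theorem 1.2 holds for*
$$g(r)=\frac{L(r)}{\varphi^{-1}\big((L(r)/r)^2\big)},\qquad L(r)=\log(e+H(r)).$$

*(ii) If $H(0+)<\infty$, then for every gauge $g$, $\mathcal P_g(\mathbf R)$ is a.s. zero or a.s. infinite. If $r^{-d}g(r)$ is non-increasing, it is zero if and only if $\int_0r^{-d}g(r)\,dU(r)<\infty$.*

**Corollary 1.4.** *Let $d\ge4$ and $\psi(\lambda)=c\lambda^{d/(d-2)}$, so that $d$ is the critical dimension. No gauge gives $\mathbf R$ positive and finite packing measure. If $g(r)=r^dh(r)$ is a gauge with $h$ non-increasing, then a.s.*
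$$\mathcal P_g(\mathbf R)=\begin{cases}0&\text{if }\displaystyle\int_0\frac{h(r)}{(\log1/r)^{d/2}}\,\frac{dr}r<\infty,\\[2mm] \infty&\text{otherwise.}\end{cases}$$

**Comment 1.2.** The case $d=4$ is the Dawson–Watanabe process. For example, the gauge $r^4\log(1/r)(\log\log1/r)^{-s}$ gives measure zero if $s>1$ and infinite measure if $s\le1$.

**Comment 1.3.** If $\ell$ is comparable to a non-decreasing function, we show in Section 4.2 that
$$H(0+)=\infty\iff\int^\infty\big(\ell(\lambda)/\Lambda(\lambda)\big)^{d/2}\,\frac{d\lambda}\lambda=\infty .\tag{1.4}$$
This reveals a transition inside the critical dimension. Take $d\ge5$, $0<\tau<1$, $\alpha=\beta=0$ and $\pi(dx)=x^{-1-d/(d-2)}e^{(\log1/x)^\tau}dx$ on $(0,1)$. Then $d=2\gamma/(\gamma-1)$, $\ell(\lambda)\asymp e^{(\log\lambda)^\tau}$ and $\Lambda(\lambda)\asymp\ell(\lambda)(\log\lambda)^{1-\tau}$. An exact packing measure therefore exists if and only if $\tau\ge1-2/d$.

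At the other extreme, if $d>2\delta/(\delta-1)$, then Lemma 3.3 gives $U(r)\asymp r^d/m(r)$ and $H(r)\asymp\log1/r$. The gauge of Theorem 1.3 is then comparable to that of [2].

We take from [2, 3] the spine decomposition, the comparison with a subordinator, and the splitting of a packing into heavy and light balls. The masses of exit measures from concentric spheres were used in [8, 9]. The estimates of [2, 3] rely on the spine being isolated at small scales with probability bounded below, and this fails in the critical dimension. We replace that property by sharp bounds on $\partial_au_a$ (Lemma 3.4). These control both the light balls and the correlations between scales, with no monotonicity assumption on $r^{-d}g(r)$.

Section 2 collects the known facts that we use. Section 3 contains the estimates on (1.3), on the spine and on bad points. Section 4 proves Theorem 1.2, then its consequences, then Theorem 1.1.

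## 2. Notations, definitions and preliminary results

The letters $c,C$ denote positive constants that depend only on $d$ and $\psi$ unless indicated otherwise. The symbol $\asymp$ denotes a two-sided bound with such constants. We write $B_r=B(0,r)$, and $|A|$ for the length of a set $A\subset\mathbb R$.

### 2.1. Packing measures

The pre-measure $\mathcal P_g^*(B)$ is the limit as $\varepsilon\to0$ of the supremum of $\sum_ig(s_i)$ over disjoint closed balls with centres in $B$ and radii $s_i\le\varepsilon$. The Borel measure $\mathcal P_g(B)$ is the infimum of $\sum_k\mathcal P^*_g(B_k)$ over countable covers of $B$.

Let $\mu$ be a finite measure and $B$ a Borel set on which $\liminf_{r\to0}\mu(B(x,r))/g(r)$ equals a constant $\kappa$. We use two density theorems, both also stated in [2, Section 2.1].

**(P1)** If $\kappa=0$ and $\mu(B)>0$, then $\mathcal P_g(B)=\infty$ (Taylor and Tricot [16, Theorem 5.4]).

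**(P2)** If $0<\kappa<\infty$, then $\mu(B)=\kappa\,\mathcal P_g(B)$ (Edgar [6, Corollary 5.10]).

### 2.2. Exponents

Put $\tilde\psi(\lambda)=\psi(\lambda)/\lambda$. The functions $\psi'$, $\tilde\psi$ and $\varphi$ are Bernstein functions, hence increasing and concave. It follows that
$$\tilde\psi\le\psi'\le2\tilde\psi,\qquad r^2/q(r)\le m(r)\le2r^2/q(r).\tag{2.1}$$
We take $r_*$ so small that $q(r_*)\ge1$ and $m(r_*)\le1$.

If $\delta>1$, there are $\sigma>1$ and $\nu>0$ such that, for $s,\lambda\ge1$,
$$\psi'(\lambda)\ge\sigma^2\tilde\psi(\lambda),\qquad c\,s^\nu\varphi(\lambda)\le\varphi(s\lambda)\le s\,\varphi(\lambda).\tag{2.2}$$
For the first bound, choose $K$ with $\tilde\psi(K\lambda)\ge2\tilde\psi(\lambda)$ for $\lambda\ge1$. Concavity then gives $\psi'(\lambda)-\tilde\psi(\lambda)=\lambda\tilde\psi'(\lambda)\ge\tilde\psi(\lambda)/(K-1)$. For the second, see [2, Section 2.2]. In this case $q$, $m$ and $\varphi^{-1}$ change by a bounded factor when their argument is doubled.

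The function $\sqrt{\varphi(\lambda)}/\lambda$ decreases from $\infty$ to $0$. So $E=E_g(r)$ is well defined, and $k\ge E$ if and only if $r\sqrt{\varphi(k/g(r))}\le k$. With (2.2), this gives
$$E\le1\ \text{ if }g(r)\ge m(r),\qquad 1<E\le\frac{m(r)}{g(r)}\le CE^{2/\nu}\ \text{ if }g(r)<m(r).\tag{2.3}$$

### 2.3. The Lévy snake

Let $d\ge3$. Let $\xi$ be a Brownian motion started from $x$ under $\mathbf P_x$, let $G$ be its Green operator, and let $T_r$ be its hitting time of the sphere $\partial B_r$. Let $\mathbb N_x$ be the excursion measure of the $\psi$-Lévy snake started from $x$. Its range $\mathcal R$ is compact and is the support of its occupation measure $\mathcal M$. The following facts are in [4, Chapter 4] and [2, Sections 2.4, 3.2, 3.3], except where another reference is given.

**(S1) Poisson representation.** There is a Poisson family $(x_j,W^j)$ with intensity $Z_0(dx)\mathbb N_x$ such that $\mathbf M=\sum_j\mathcal M_j$, and $\mathbf R$ differs from $\bigcup_j\mathcal R_j$ by a countable set.

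**(S2) Occupation measure.** For bounded, compactly supported $f\ge0$, the function $v(x)=\mathbb N_x[1-e^{-\langle\mathcal M,f\rangle}]$ satisfies $v+G\psi(v)=Gf$. Moreover, $\mathbb N_x[\langle\mathcal M,f\rangle]\le Gf(x)$ and $\mathbb N_x[1-e^{-\lambda\mathcal M(\mathbb R^d)}]=\psi^{-1}(\lambda)$.

**(S3) Exit measures.** For $|x|>r$, let $\mathcal Z_r$ be the mass of the exit measure from $\{|y|>r\}$. The function $\mathbb N_x[1-e^{-\lambda\mathcal Z_r}]$ solves $\frac12\Delta u=\psi(u)$ outside $\overline B_r$, equals $\lambda$ on $\partial B_r$, and vanishes at infinity. The special Markov property [14, Section 3] states the following. Given the snake truncated at $\partial B_r$, which determines $\mathcal Z_s$ for $s\ge r$, the removed excursions form a Poisson measure whose intensity is the integral of $\mathbb N_y$ against the exit measure.

**(S4) Hitting balls.** The function $\bar u_r(|x|)=\mathbb N_x(\mathcal R\cap\overline B_r\ne\emptyset)$ solves the same equation outside $\overline B_r$, explodes at radius $r$, and vanishes at infinity. By Keller's inequality [10], $\bar v(r)=\mathbb N_0(\mathcal R\not\subset B_r)$ satisfies
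$$cr\le\int_{\bar v(r)}^\infty\Big(\int_{\bar v(r)}^b\psi(s)\,ds\Big)^{-1/2}db .$$

**(S5) Palm formula.** Under $\mathbf P_0$, let $V$ be a subordinator independent of $\xi$, with Laplace exponent $\psi'-\alpha$. Given $(\xi,V)$, let $(t_j,W^j)$ be a Poisson family with intensity $dV_t\,\mathbb N_{\xi_t}$. Put $\mathcal M^*_t=\sum_{t_j\le t}\mathcal M_j$. For every non-negative functional $F$,
$$\mathbb N_0\Big[\int\mathcal M(dy)\,F\big((\mathcal M(B(y,r)))_{r>0}\big)\Big]=\int_0^\infty e^{-\alpha t}\,\mathbf E_0\big[F\big((\mathcal M^*_t(B_r))_{r>0}\big)\big]\,dt .$$

**(S6) Last exit times.** Let $\vartheta(r)=\sup\{t:|\xi_t|\le r\}$. Under $\mathbf P_0$, the pieces of $|\xi|$ between successive last exit times are independent. For $d\ge4$, the mass
$$S(r)=\mathcal M^*_{\vartheta(r)}(\mathbb R^d)$$
is bounded above by $\bar S_r$, where $\bar S$ is a subordinator with Laplace exponent $\sqrt{2(\varphi-\alpha)}$. Finally, Williams' time reversal of Bessel processes [17] gives, for $f\ge0$ and $|x|=R>r$,
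$$\mathbf E_0\Big[e^{-\int_{\vartheta(r)}^{\vartheta(R)}f(|\xi_t|)dt}\Big]=(R/r)^{d-2}\,\mathbf E_x\Big[e^{-\int_0^{T_r}f(|\xi_t|)dt};\,T_r<\infty\Big].$$

We also use the comparison principle for $\frac12\Delta u=\psi(u)$ on exterior domains, for functions vanishing at infinity.

## 3. Estimates

### 3.1. Hitting probabilities

**Lemma 3.1.** *(i) If $\delta>1$, then $\bar u_r(3r/2)\le Cq(r)$ for $r\le r_*$.*

*(ii) If $\gamma>1$ and $\varepsilon>0$, then $\bar u_r(R)\le(2r/R)^{d-2}q(r^{1+\varepsilon})$ for all small $r$ and all $R\ge2r$.*

*Proof.* Write $v=\bar v(r)$. We may assume $v\ge1$. Splitting the integral in (S4) at $2v$ gives
$$cr\le2\tilde\psi(v)^{-1/2}+2\int_v^\infty\tilde\psi(s)^{-1/2}\,\frac{ds}s .$$
If $\delta>1$, the right side is at most $C\psi'(v)^{-1/2}$, so $v\le Cq(r)$.

If $\gamma>1$, then $\tilde\psi(s)\ge c\,\tilde\psi(v)^{1-\varepsilon'}s^{c\varepsilon'}$ for $s\ge v$ and $0<\varepsilon'<1$. Hence $r\le C_{\varepsilon'}\psi'(v)^{-(1-\varepsilon')/2}$. Taking $\varepsilon'$ small gives $v\le q(r^{1+\varepsilon})$ for small $r$.

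To conclude, note that $\bar u_r(r+s)\le\bar v(s)$, and that $R^{d-2}\bar u_r(R)$ is non-increasing in $R$ by the maximum principle. ∎

By (S3) and comparison, the solutions $u_a$ of (1.3) exist and are ordered. Every positive radial solution that is defined outside a ball of radius less than $1$ and vanishes at infinity is one of them. We set $U(r)=\bar u_r(1)$ for $r<1$, so that $\bar u_r=u_{U(r)}$. The next lemma shows that this agrees with the definition in the introduction.

**Lemma 3.2.** *The function $U$ is continuous and strictly increasing. The solution $u_a$ is finite at radius $r<1$ if and only if $a<U(r)$. The map $a\mapsto u_a(r)$ is an increasing bijection from $(0,U(r))$ onto $(0,\infty)$.*

*Proof.* Monotonicity is strict because the functions $\bar u_r$ explode at different radii. Right-continuity follows from the compactness of $\mathcal R$.

For $s>1$, the function $\bar u_{r/s}(|x|/s^2)$ is a supersolution on $\{|x|>sr\}$ that explodes on the boundary. So it dominates $\bar u_r$ there. Thus $\bar u_r(R)\le\bar u_{r-}(R/s^2)$, where $\bar u_{r-}=\sup_{\rho<r}\bar u_\rho$. This last function is a locally bounded increasing limit of solutions on $(r,\infty)$, hence is continuous. Letting $s\downarrow1$ gives left-continuity.

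If $u_a$ is finite at $r$, then $a<U(r)$ by comparison. If it explodes at a radius $s\ge r$, it dominates $\bar u_\rho$ for all $\rho<s$, so $a\ge U(s)\ge U(r)$. Surjectivity follows from (S3). ∎

Set
$$\theta_a(r)=r^{d-2}u_a(r),\qquad\omega_a(r)=\partial_a\theta_a(r),$$
so that $\theta_a(1)=a$ and $\omega_a(1)=1$. If $r<R$ and $u_a(r)<\infty$, then
$$\frac{\theta_a(R)}{\theta_a(r)}=\mathbf E_0\Big[e^{-\int_{\vartheta(r)}^{\vartheta(R)}\tilde\psi(u_a(|\xi_t|))dt}\Big],\qquad\frac{\omega_a(R)}{\omega_a(r)}=\mathbf E_0\Big[e^{-\int_{\vartheta(r)}^{\vartheta(R)}\psi'(u_a(|\xi_t|))dt}\Big].\tag{3.1}$$
The first identity is the Feynman–Kac formula combined with (S6). For the second, apply the same argument to $(u_{a'}-u_a)/(a'-a)$ and let $a'\to a$. This also proves that $\omega_a$ exists. In particular, $\theta_a$ and $\omega_a$ are non-increasing in the radius, and $\theta_a(r)$ is convex in $a$ for $r\le1$.

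In the variable $t=\log(1/\rho)$, put
$$y=\partial_t\log\theta_a(\rho),\qquad z=\partial_t\log\omega_a(\rho),\qquad\zeta=2\rho^2\tilde\psi(u_a(\rho)).$$
Equation (1.3) and its linearisation become
$$y'+(d-2)y+y^2=\zeta,\qquad z'+(d-2)z+z^2=2\rho^2\psi'(u_a).\tag{3.2}$$
We have $y,z\ge0$, and also
$$y^2\le\zeta .\tag{3.3}$$
To see this, let $h^2=2\tilde\psi(u_a(\rho))$. Then $\Delta u_a\le h^2u_a$ outside $B_\rho$, whereas $f(R)=R^{2-d}e^{-hR}$ satisfies $\Delta f\ge h^2f$. Hence $u_a(R)/u_a(\rho)\ge f(R)/f(\rho)$ for $R\ge\rho$. Differentiating at $R=\rho$ gives $y\le h\rho$.

**Lemma 3.3.** *Assume $\delta>1$ and $d\ge3$. For small $r$,*
$$\bar u_{r/2}(r)\asymp q(r),\qquad U(r)\asymp\Lambda(q(r))^{-1/p}.\tag{3.4}$$
*In particular, $U(0+)=0$ if and only if $\Lambda(\infty)=\infty$.*

*Proof.* At radii $\rho\le r$ where $u_a(\rho)\le q(r)$ we have $\zeta\le2$, so $\partial_t\log u_a=y+d-2<d$. A solution with $u_a(r)\le2^{-d}q(r)$ is therefore still finite at $r/2$. With Lemma 3.1, this proves the first estimate.

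Now take $a=U(r)$ and $t_2=\log(1/2r)$. Since $u_a(\rho)\le\bar u_{\rho/2}(\rho)$ for $\rho\ge2r$, both $\zeta$ and $y$ are bounded on $[0,t_2]$. Let $t_1$ be the first $t\ge0$ at which $u_a\ge1$. For small $r$ we have $t_1<t_2$. Before $t_1$, (3.3) gives $y\le Ce^{-t}$, so $\theta_a(e^{-t_1})\asymp a$.

Put $f=\theta_a^{-p}$. Then $f'=-pyf$, and $\partial_t\Lambda(u_a)=\frac12\zeta f\,(y+d-2)$ on $(t_1,t_2)$. As $a$ is bounded and $u_a(2r)\asymp q(r)$, we get
$$\Lambda(q(r))\asymp1+\int_{t_1}^{t_2}\zeta f\,dt .$$
By (3.2) and an integration by parts,
$$\int_{t_1}^{t_2}\zeta f\,dt=[yf]_{t_1}^{t_2}+\int_{t_1}^{t_2}\big(d-2+(1+p)y\big)yf\,dt,\qquad\int_{t_1}^{t_2}yf\,dt=\frac{f(t_1)-f(t_2)}p .$$
Hence $\Lambda(q(r))\le C(1+f(t_1))\le Ca^{-p}$.

For the converse we may assume that $a$ is small, since $\Lambda\ge1$. Then $e^{-(d-2)t_1}\asymp a$ is small, and so is $y(t_1)\le Ce^{-t_1}$. Thus $\int\zeta f\ge cf(t_1)-Cf(t_2)$. Finally, $f(t_2)\asymp\ell(q(r))\le C\Lambda(q(r))$. This gives $a^{-p}\le C\Lambda(q(r))$. ∎

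### 3.2. Dependence on the parameter

From now until Section 4.3 we assume (A). We take $r_*$ so small that $U(r_*)\le1$ and (3.4) holds for $r\le r_*$.

**Lemma 3.4.** *Let $r\le r_*$, write $U=U(r)$, and let $0<a<U$.*

*(i) For $r<R\le1$,*
$$c\Big(\frac{\theta_a(r)}{\theta_a(R)}\Big)^\sigma\le\frac{\omega_a(r)}{\omega_a(R)}\le\Big(\frac{\theta_a(r)}{\theta_a(R)}\Big)^2 .$$

*(ii) As functions of $a$, $\omega_a(r)/\theta_a(r)^2$ is non-increasing and $(U-a)\theta_a(r)$ is non-decreasing.*

*(iii) We have*
$$c\,\frac{a(U-a)}U\le\frac{\theta_a(r)}{\omega_a(r)}\le\frac{a(U-a)}U .$$

*(iv) If $a\le U/2$, then $\theta_a(r)\le Ca$ and $\omega_a(r)\le C$.*

*Proof.* (i) The upper bound follows from (3.1), $\psi'\le2\tilde\psi$ and Jensen's inequality. For the lower bound, put $h=\sigma y-z$. By (3.2), (3.3) and (2.2),
$$h'+(d-2+\sigma y+z)\,h=\sigma\zeta+(\sigma^2-\sigma)y^2-2\rho^2\psi'(u_a)\le\sigma^2\zeta-2\rho^2\psi'(u_a)\le Ce^{-2t}.$$
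The last term accounts for the region where $u_a<1$. Since $a\le1$, (3.3) gives $h(0)\le C$. Hence $h(t)\le Ce^{-t}$, and integrating in $t$ proves the claim.

(ii) The function $\chi(w)=w^2\psi(1/w)$ is concave. Indeed, with $\lambda=1/w$ and since $\psi''$ is non-increasing,
$$\chi''(w)=\lambda^2\psi''(\lambda)-2\int_0^\lambda s\,\psi''(s)\,ds\le0 .$$
If $u$ is a positive solution, then $w=1/u$ satisfies $\frac12\Delta w=|\nabla w|^2/w-\chi(w)$. The right side is convex in $(w,\nabla w)$. It follows that a weighted harmonic mean of two solutions is a supersolution.

Compare this mean with the solution that has the same value at radius $r$. We find that $1/a$ is a concave increasing function of $1/\theta_a(r)$. So $1/\theta_a(r)$ is a convex function of $1/a$. It vanishes at $1/U$, and its derivative is $a^2\omega_a(r)/\theta_a(r)^2$.

Monotonicity of this derivative gives the first claim of (ii). The derivative also dominates the slope of the chord from $1/U$, which is the upper bound in (iii). In particular $\theta_a(r)\le(U-a)\omega_a(r)$, which is the second claim of (ii).

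(iv) Write the lower bound of (i) as $\omega_a(r)\theta_a(r)^{-\sigma}\ge c\,\omega_a(R)\theta_a(R)^{-\sigma}$, and integrate in the parameter from $a$ to $U$. This gives
$$\theta_a(r)^{1-\sigma}\ge c\big(\theta_a(R)^{1-\sigma}-\theta_U(R)^{1-\sigma}\big).\tag{3.5}$$
Taking $R=1$ gives the first bound in (iv). The second then follows from (i).

(iii) It remains to prove the lower bound. Fix $K>1$ with $K^{1-\sigma}\le c/2$, where $c$ is the constant in (3.5). If $\theta_a(r)\le Ka$, then (i) gives $\theta_a(r)/\omega_a(r)\ge a/K$.

Otherwise, choose $R\in(r,1)$ with $\theta_a(R)=\theta_a(r)/K$. By (3.5), $\theta_U(R)\le C\theta_a(R)$. Convexity in $a$ gives $(U-a)\omega_a(R)\le\theta_U(R)$, and (i) gives $\omega_a(r)\le K^2\omega_a(R)$. So $(U-a)\omega_a(r)\le C\theta_a(r)$. ∎

Let $D(r,\lambda)=U(r)-a$, where $a$ is defined by $u_a(r)=\lambda$. Then $D(r,\lambda)$ decreases in $\lambda$, while $\lambda D(r,\lambda)$ is non-decreasing by (ii). Put
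$$U_n=U(r_n),\qquad\Delta_n=U_n-U_{n+1},\qquad q_n=q(r_n),\qquad m_n=m(r_n).$$
By (3.4), $\Delta_n=D(r_n,\lambda)$ for some $\lambda\asymp q_n$. Hence, for all $\lambda>0$,
$$c\,\Delta_n\min(1,q_n/\lambda)\le D(r_n,\lambda)\le C\Delta_n\max(1,q_n/\lambda).\tag{3.6}$$
Also $U(r)\le\theta_{U(r)}(2r)$, so
$$U_n\le Cr_n^d/m_n .\tag{3.7}$$

For a gauge $g$, write $g_n=g(r_n)$, $b_n=g_nr_n^{-d}$, $E_n=E_g(r_n)$ and $I_n=I_n(g)=(a_n,U_n)$. Thus
$$\theta_{a_n}(r_n)=1/b_n,\qquad|I_n|=D(r_n,r_n^2/g_n).$$
Let $J_N(g)$ denote the integral $J(g)$ with $n_0=N$. The sets $I_n\cap(U_{n+1},U_n)$ are disjoint, so (3.6) and (2.1) give
$$\sum_{n\ge N}b_ne^{-E_n}\min(1,g_n/m_n)\,\Delta_n\le CJ_N(g).\tag{3.8}$$

We shall also use the radial function $v_{r,\lambda}(x)=\mathbb N_x[1-e^{-\lambda\mathcal M(B_r)}]$. Outside $B_r$ it coincides with one of the $u_a$.

**Lemma 3.5.** *For every $\lambda>0$, $v_{r,\lambda}(x)\le C\lambda r^d(|x|\vee r)^{2-d}$. If $\lambda\ge1/m(r)$ and $|x|\le r$, then $v_{r,\lambda}(x)\ge c\,\psi^{-1}(\lambda)\ge c\,q(r)$.*

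*Proof.* The upper bound is $v_{r,\lambda}\le\lambda G\mathbf 1_{B_r}$. For the lower bound, compare [2, Section 3.4]. By (S2), $v_{r,\lambda}\le\psi^{-1}(\lambda)$, so $\tilde\psi(v_{r,\lambda})\le\varphi(\lambda)$. The Feynman–Kac formula then gives
$$v_{r,\lambda}(x)\ge\lambda\int_0^\infty e^{-t\varphi(\lambda)}\,\mathbf P_x(\xi_t\in B_r)\,dt .$$
The probability is at least $c$ for $t\le1/\varphi(\lambda)\le r^2$. Finally, $\lambda/\varphi(\lambda)\ge\psi^{-1}(\lambda)/2$. ∎

### 3.3. The spine

We work under $\mathbf P_0$, in the setting of (S5). Let $0<s<t$. Given $(\xi,V)$, the number of snakes grafted during $(s,t]$ that hit $\overline B_r$ is Poisson with mean $\int_s^t\bar u_r(|\xi_w|)\,dV_w$. This mean tends to $0$ with $r$, because $U(0+)=0$. Hence
$$\kappa(g)=\liminf_{r\to0}\mathcal M^*_t(B_r)/g(r)$$
a.s. does not depend on $t>0$. As in [2, Section 4.1], Blumenthal's zero-one law shows that $\kappa(g)$ is a deterministic element of $[0,\infty]$. By (S5),
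$$\mathbb N_0\text{-a.e., for }\mathcal M\text{-almost all }x,\qquad\liminf_{r\to0}\frac{\mathcal M(B(x,r))}{g(r)}=\kappa(g).\tag{3.9}$$

**Proposition 3.6.** *If $J(g)=\infty$, then $\kappa(g)\le C$, where $C$ does not depend on $g$.*

*Proof.* Call the $i$-th piece the path of $|\xi|$ between $\vartheta(r_{i+1})$ and $\vartheta(r_i)$, together with the images under $x\mapsto|x|$ of the measures $\mathcal M_j$ grafted during that interval. By (S6) and rotation invariance, the pieces are independent. Let $\mathcal G_n$ be generated by the pieces $0\le i<n$. The variable
$$O_n=\sum_{\vartheta(r_n)<t_j\le\vartheta(1)}\mathcal M_j(B_{r_n})$$
is $\mathcal G_n$-measurable, $S(r_n)$ is independent of $\mathcal G_n$, and
$$\mathcal M^*_{\vartheta(1)}(B_{r_n})\le O_n+S(r_n).\tag{3.10}$$

By (2.3) and (3.4), there is a constant $E_*\ge1$ such that $E_n>E_*$ implies $I_n\subset(U_{n+1},U_n)$. Put $e_n=\exp(-\max(E_n,E_*))$. Let $F_n=\{O_n\le Kg_n\}$, where $K$ is a large constant depending only on $d$ and $\psi$. In Steps 1 and 2 we prove that
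$$\mathbf P_0\Big(\sum_ne_n\mathbf 1_{F_n}=\infty\Big)>0 .\tag{3.11}$$

*Step 1: one scale.* By Lemma 3.5, we can choose $\lambda_n$ so that $v_{r_n,\lambda_n}=u_{a_n}$ outside $B_{r_n}$, and then $\lambda_n\ge c/g_n$. Set
$$Y_n=\exp\big(-\alpha(\vartheta(1)-\vartheta(r_n))-\lambda_nO_n\big),\qquad\Omega_n=\omega_{a_n}(r_n).$$
The exponential formula for Poisson measures and (3.1) give $\mathbf E_0[Y_n]=1/\Omega_n$.

Replacing $\lambda_n$ by $\lambda_n/2$ divides $v_{r_n,\lambda_n}$ by at most $2$. By Lemma 3.4(ii), it multiplies this expectation by at most $4$. Therefore $\mathbf E_0[Y_n\mathbf 1_{F_n^c}]\le4e^{-cK}/\Omega_n$. For large $K$,
$$\mathbf E_0[Y_n\mathbf 1_{F_n}]\ge1/(2\Omega_n).\tag{3.12}$$

Suppose that $a_n\le U_n/2$ for infinitely many $n$. For such $n$, Lemma 3.4(iv) gives $\mathbf P_0(F_n)\ge c$ and $1/b_n\le CU_n$. By (3.7) and (2.3), $g_n\ge cm_n$ and $e_n\ge c$. So (3.11) follows from Fatou's lemma.

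We may thus assume that $a_n>U_n/2$ for all $n\ge N$. Lemma 3.4(iii) then gives $\Omega_n\asymp1/(b_n|I_n|)$.

*Step 2: two scales.* Fix $N'>N$. Assign each point $a\in\bigcup_{n=N}^{N'}I_n$ to the smallest index $n\in[N,N']$ that maximises $e_nb_n\mathbf 1_{I_n}(a)$. This defines disjoint sets $A_n\subset I_n$. Put
$$\mu_n=e_nb_n|A_n|,\qquad\mu=\sum_{n=N}^{N'}\mu_n,\qquad X_n=\mu_n\Omega_nY_n\mathbf 1_{F_n}.$$
Since $J(g)=\infty$, we have $\mu\to\infty$ as $N'\to\infty$. By Step 1,
$$X_n\le Ce_n\mathbf 1_{F_n},\qquad\mathbf E_0[X_n]\ge\mu_n/2,\qquad\mathbf E_0[X_n^2]\le C\mu_n .$$

Let $n<k$, with $A_n$ and $A_k$ non-empty. We claim that $a_k\le a_n$. Otherwise $I_k\subset I_n$, so $I_n$ meets $(0,U_{n+1})$. This forces $E_n\le E_*$, hence $e_n\ge e_k$. Also $1/b_k\ge\theta_{a_k}(r_n)>1/b_n$. Thus $e_nb_n>e_kb_k$ and $A_k$ is empty, a contradiction.

Bound $Y_k$ above by keeping only the contribution of the time interval $(\vartheta(r_k),\vartheta(r_n)]$. This bound is independent of $Y_n$. By (3.1), its mean is $\omega_{a_k}(r_n)/\Omega_k$. Therefore
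$$\mathbf E_0[X_nX_k]\le\mu_n\mu_k\,\omega_{a_k}(r_n).$$
If $a_k\le U_n/2$, this is at most $C\mu_n\mu_k$ by Lemma 3.4(iv).

Otherwise, put $l=U_n-a_k$. Lemma 3.4(iii) gives $\omega_{a_k}(r_n)\le C\theta_{a_k}(r_n)/l$. We bound $\theta_{a_k}(r_n)$ in two ways. Since $a_k\le a_n$, part (ii) gives
$$\theta_{a_k}(r_n)\le\frac{|I_n|}{b_nl}.$$
The upper bound in part (i), followed by part (iii), gives
$$\frac{\theta_{a_k}(r_n)}{\theta_{a_k}(r_k)}\le\frac{\theta_{a_k}(r_k)}{\omega_{a_k}(r_k)}\cdot\frac{\omega_{a_k}(r_n)}{\theta_{a_k}(r_n)}\le\frac{C|I_k|}l,\qquad\text{that is,}\qquad\theta_{a_k}(r_n)\le\frac{C|I_k|}{b_kl}.$$
Use the first bound if $e_nb_n>e_kb_k$, and the second otherwise. In both cases,
$$\mathbf E_0[X_nX_k]\le C\mu_n\frac{|A_k||I_n|}{l^2}+C\mu_k\frac{|A_n||I_k|}{l^2}.$$
For $a\in A_k$ we have $a<U_n$ and $l\ge\max(|I_n|,U_n-a)$. Since the sets $A_k$ are disjoint, for fixed $n$,
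$$\sum_k\frac{|A_k||I_n|}{l^2}\le\int_0^\infty\frac{|I_n|\,ds}{\max(|I_n|,s)^2}=2 .$$
Similarly, for $a\in A_n$ we have $a>a_k$ and $l\ge\max(|I_k|,a-a_k)$. So $\sum_n|A_n||I_k|/l^2\le2$ for fixed $k$.

Altogether, $\mathbf E_0[(\sum_nX_n)^2]\le C(\mu+\mu^2)$. When $\mu\ge1$, the Paley–Zygmund inequality gives $\mathbf P_0(\sum_nX_n\ge\mu/4)\ge c$. Letting $N'\to\infty$ proves (3.11).

*Step 3: the inner part of the spine.* Let $k_n=\lceil\max(E_n,E_*)\rceil$, so that $r_n\sqrt{\varphi(k_n/g_n)}\le k_n$. By Markov's inequality and (2.2), for large $n$,
$$\mathbf P_0\big(\bar S_{r_n/k_n}>Kg_n/k_n\big)\le C\,\frac{r_n}{k_n}\sqrt{\varphi\big(k_n/(Kg_n)\big)}\le CK^{-\nu/2}\le\tfrac14,$$
provided $K$ is large enough. The variable $\bar S_{r_n}$ is a sum of $k_n$ independent copies of $\bar S_{r_n/k_n}$, and $r_{n+k_n}\le r_n/k_n$. Hence
$$\mathbf P_0\big(S(r_n)\le Kg_n\big)\ge(3/4)^{k_n},\qquad\mathbf P_0\big(S(r_{n+k_n})\le Kg_n\big)\ge3/4 .\tag{3.13}$$

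The event $F'_n=\{S(r_n)-S(r_{n+k_n})\le Kg_n\}$ belongs to $\mathcal G_{n+k_n}$ and is independent of $\mathcal G_n$. Its probability is at least $(3/4)^{k_n}\ge c\,k_n^2e_n$. For a large integer $N$, define the stopping time
$$n_*=\inf\{n+k_n:\ n\ge N,\ F_n\cap F'_n\text{ occurs}\}.$$
If $N\le n<n_*$ and $F_n\cap F_n'$ occurs, then $k_n\ge n_*-n$. Therefore
$$\sum_{n\ge N}k_n^{-2}\,\mathbf 1_{F_n\cap F'_n\cap\{n<n_*\}}\le\sum_{j\ge1}j^{-2}<2 .$$
Taking expectations shows that $\sum_{N\le n<n_*}e_n\mathbf 1_{F_n}<\infty$ a.s. So $n_*<\infty$ a.s. on the event in (3.11).

On $\{n_*<\infty\}$, let $n$ be the smallest index that achieves the infimum. By (3.13), $S(r_{n_*})\le Kg_n$ with conditional probability at least $3/4$ given $\mathcal G_{n_*}$. In that case (3.10) gives $\mathcal M^*_{\vartheta(1)}(B_{r_n})\le3Kg_n$.

This last inequality thus holds for some $n\ge N$ with a probability bounded below uniformly in $N$. It therefore holds infinitely often with positive probability, and $\kappa(g)\le3K$. ∎

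### 3.4. Bad points

For $\varepsilon\in(0,1]$, consider the events
$$\mathcal L_n=\{\mathcal M(B_{r_n/2})>0,\ \mathcal M(B_{r_n})\le\varepsilon g_n\}.$$

**Proposition 3.7.** *There is $\varepsilon>0$, depending only on $d$ and $\psi$, with the following property. For every compact set $Q\subset\mathbb R^d\setminus\{0\}$, all large $N$ and all $x\in Q$,*
$$\mathbb N_x\Big[\sup_{n\ge N}b_n\mathbf 1_{\mathcal L_n}\Big]\le C_Q\,J_N(g).$$

*Proof.* By Lemma 3.4(iv) and the monotonicity of $\omega_a$ in the radius,
$$\partial_au_a(|x|)\le C_Q\qquad\text{for }x\in Q\text{ and }a\le U_N,\tag{3.14}$$
once $N$ is large. We treat two sets of indices separately.

*Indices with $g_n\ge m_n$.* Here $E_n\le1$. Write $\mathcal Z^n=\mathcal Z_{r_n}$. By (S3), $\mathcal L_n\subset\{\mathcal Z^n>0\}$ a.e.

Take $\lambda=1/m_n$. By Lemma 3.5 and (2.1), the value of $v_{r_n,\lambda}$ on $\partial B_{r_n}$ is at least $c_1r_n^2/m_n$. Put $K=2/c_1$. On the event $\{\mathcal Z^n>Kg_n/r_n^2\}$, (S3) and Markov's inequality bound the conditional probability of $\mathcal L_n$ by
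$$\exp\big(g_n/m_n-c_1r_n^2\mathcal Z^n/m_n\big)\le\exp(-c\,q_n\mathcal Z^n).$$
Define $a$ by $u_a(r_n)=cq_n$. Then (S3), (3.14) and (3.6) give
$$\mathbb N_x\big(\mathcal L_n,\ \mathcal Z^n>Kg_n/r_n^2\big)\le\mathbb N_x\big[e^{-cq_n\mathcal Z^n};\mathcal Z^n>0\big]=u_{U_n}(|x|)-u_a(|x|)\le C_Q\Delta_n .$$
By (3.8), these events contribute at most $C_QJ_N(g)$ in total.

It remains to treat the events $\mathcal L'_n=\{0<\mathcal Z^n\le Kg_n/r_n^2\}$. Let $\varrho=\operatorname{dist}(0,\mathcal R)$. For small $a$ we have $\mathbb N_x(\varrho\le U^{-1}(a))=u_a(|x|)$. So by (3.14), the law of $U(\varrho)$ has density at most $C_Q$ on $(0,U_N)$.

On $\mathcal L'_n$ we have $\varrho\le r_n$. By (S3), the conditional probability that $U(\varrho)\in(a_n,U_n]$, given $(\mathcal Z^k)_{N\le k\le n}$, equals
$$\exp(-u_{a_n}(r_n)\mathcal Z^n)=\exp(-r_n^2\mathcal Z^n/g_n)\ge e^{-K}.$$
Let $\mathcal S$ be any set of indices $n\ge N$. Decomposing according to the first $n\in\mathcal S$ for which $\mathcal L'_n$ occurs, we obtain
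$$\mathbb N_x\Big(\bigcup_{n\in\mathcal S}\mathcal L'_n\Big)\le e^K\,\mathbb N_x\Big(U(\varrho)\in\bigcup_{n\in\mathcal S}I_n\Big)\le C_Q\Big|\bigcup_{n\in\mathcal S}I_n\Big| .$$
Apply this to $\mathcal S=\{n\ge N:g_n\ge m_n,\ b_n>s\}$ and integrate over $s>0$. The contribution of the events $\mathcal L_n'$ is at most $C_QJ_N(g)$.

*Indices with $g_n<m_n$.* Write $r=r_n$. Let $\lambda\ge1/m_n$ and $v=v_{r,\lambda}$. For $j\ge1$, set
$$f(x)=\mathbb N_x\big[e^{-\lambda\mathcal M(B_r)}\big(1-e^{-j\mathcal M(B_{r/2})}\big)\big].$$
By (S2), $f$ vanishes at infinity and satisfies
$$\tfrac12\Delta f=\psi(v+f)-\psi(v)\ge\psi'(v)f\qquad\text{outside }\overline B_{r/2}.$$
On the sphere of radius $3r/4$, Lemma 3.1 gives $f\le\bar u_{r/2}\le Cq_n$. Therefore
$$f(x)\le Cq_n\,\mathbf E_x\Big[e^{-\int_0^{T_{3r/4}}\psi'(v(\xi_t))dt};\,T_{3r/4}<\infty\Big].$$
We split this expectation by the strong Markov property.

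Outside $B_r$ we have $v=u_a$ for some $a$, and $u_a(r)\ge cq_n$. By (3.1) and (S6), the part of the path before $T_r$ contributes the factor $\partial_au_a(|x|)/\partial_au_a(r)$. By (3.14), Lemma 3.4(iii) and (3.6), this factor is at most
$$C_Q\,\frac{U_n-a}{u_a(r)}\le C_Q\,\frac{\Delta_n}{q_n}.$$

After $T_{7r/8}$, the path must leave a ball of radius $r/8$ contained in $B_r$ before time $T_{3r/4}$. In that ball $\psi'(v)\ge c\varphi(\lambda)$, by Lemma 3.5 and the concavity of $\psi'$. The standard bound on the Laplace transform of the exit time gives a further factor $C\exp(-cr\sqrt{\varphi(\lambda)})$.

Letting $j\to\infty$ and applying Markov's inequality, we get
$$\mathbb N_x(\mathcal L_n)\le C_Q\Delta_n\exp\big(\varepsilon\lambda g_n-cr_n\sqrt{\varphi(\lambda)}\big).$$
Take $\lambda=sE_n/g_n$. By (2.2), a large constant $s$ ensures that $cr_n\sqrt{\varphi(\lambda)}\ge3E_n$. Set $\varepsilon=1/s$. Then (2.3) gives
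$$\mathbb N_x(\mathcal L_n)\le C_Q\Delta_ne^{-2E_n}\le C_Q\Delta_ne^{-E_n}g_n/m_n .$$
Multiply by $b_n$, sum over $n$, and apply (3.8). ∎

## 4. Proof of the results

### 4.1. Proof of Theorem 1.2

**Lemma 4.1.** *If $J(g)<\infty$, then $\mathbb N_0$-a.e., $\mathcal P_g(B\cap\mathcal R)\le C\,C_g^2\,\mathcal M(B)$ for all Borel sets $B$.*

*Proof.* Let $\mathcal L_n(y)$ be the event $\mathcal L_n$ with the balls centred at $y$. Put $\Phi_N(y)=\sup_{n\ge N}b_n\mathbf 1_{\mathcal L_n(y)}$. Since $U_n\to0$, dominated convergence gives $J_N(g)\to0$. By Proposition 3.7 and translation invariance, $\mathbb N_0$-a.e.,
$$\int_{1/k\le|y|\le k}\Phi_N(y)\,dy\ \downarrow\ 0\quad\text{as }N\to\infty,\qquad\text{for every }k .\tag{4.1}$$

Let $F\subset\mathcal R\setminus\{0\}$ be compact. Consider disjoint balls $\overline B(x_i,s_i)$ centred in $F$, with $s_i<4r_N$. For each $i$, choose $n\ge N$ with $2r_n\le s_i<4r_n$, so that $g(s_i)\le C_g^2g_n$.

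If the ball has mass larger than $\varepsilon g_n$, then $g(s_i)\le C_g^2\varepsilon^{-1}\mathcal M(\overline B(x_i,s_i))$. Otherwise, $\mathcal L_n(y)$ occurs for every $y\in B(x_i,r_n/2)$, because $x_i\in\operatorname{supp}\mathcal M$. In that case
$$g(s_i)\le C\,C_g^2\int_{B(x_i,r_n/2)}\Phi_N(y)\,dy .$$
Sum over $i$ and let $N\to\infty$. By (4.1), $\mathcal P^*_g(F)\le C_g^2\varepsilon^{-1}\mathcal M(F)$.

For an open set $O$, the set $O\cap\mathcal R\setminus\{0\}$ is an increasing union of compact sets, and $\mathcal P_g(\{0\})=0$. This proves the bound for open sets. It extends to Borel sets by the outer regularity of $\mathcal M$. ∎

We first prove the theorem for the snake. For $A>0$ we have $\mathcal P_{Ag}=A\mathcal P_g$, $\kappa(Ag)=\kappa(g)/A$ and $C_{Ag}=C_g$.

In case (i), Lemma 4.1 gives $\mathcal P_g(\mathcal R)\le CC_g^2\mathcal M(\mathbb R^d)/A$ for every $A$. Hence $\mathcal P_g(\mathcal R)=0$.

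In case (ii), Proposition 3.6 gives $\kappa(g)\le CA$ for every $A$. Hence $\kappa(g)=0$, and $\mathcal P_g(\mathcal R)=\infty$ by (3.9) and (P1).

In case (iii), Proposition 3.6 gives $\kappa(g)<\infty$, and Lemma 4.1 bounds $\mathcal P_g(\,\cdot\cap\mathcal R)$ by a multiple of $\mathcal M$. In particular $\mathcal P_g(\mathcal R)<\infty$, so $\kappa(g)>0$ by (P1). The points of $\mathcal R$ where the lower density differs from $\kappa(g)$ form an $\mathcal M$-null set by (3.9), hence a $\mathcal P_g$-null set. By (P2),
$$\mathcal M=\kappa(g)\,\mathcal P_g(\,\cdot\cap\mathcal R)\qquad\mathbb N_0\text{-a.e.}\tag{4.2}$$

We now pass to $\mathbf R$ using (S1). Cases (i) and (ii) are immediate. For (iii), note that each $\mathcal R_j$ has zero volume, since points are polar. The first moment bound in (S2) and the Poisson structure then give $\mathcal M_i(\mathcal R_j)=0$ for $i\ne j$. By (4.2), $\mathcal P_g(\mathcal R_i\cap\mathcal R_j)=0$. Summing (4.2) over the snakes completes the proof. ∎

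### 4.2. Proof of Theorem 1.3 and Corollary 1.4

Put $h_n=m_nr_n^{-d}$. Then $H(r_{n+1})-H(r_n)\asymp h_n\Delta_n$, and these increments are bounded by (3.7).

*Proof of Theorem 1.3(i).* Write $g(r)=r^2L(r)^{-1}\,y/\varphi^{-1}(y)$ with $y=(L(r)/r)^2$. Since $\varphi(\lambda)/\lambda$ is non-increasing, $g$ is increasing. It is continuous and tends to $0$. It is doubling because $L(r)\le L(2r)+C$ and $\varphi^{-1}$ is doubling. So $g$ is a gauge, and by construction $E_g=L$.

By (2.2), for all small $r$, we have $E_{Ag}(r)\ge2L(r)$ if $A$ is a small constant, and $E_{Ag}(r)\le L(r)/2$ if $A$ is a large constant. For small $A$, (2.3) and (3.6) give
$$J(Ag)\le C\sum_n\frac{h_n\Delta_n}{(e+H(r_n))^2}<\infty .$$
For large $A$, (3.8) and the bound $g_n/m_n\ge cL(r_n)^{-2/\nu}$ give
$$J(Ag)\ge c\sum_n\frac{h_n\Delta_n}{L(r_n)^{4/\nu}\,(e+H(r_n))^{1/2}}=\infty .$$
We are therefore in case (iii) of Theorem 1.2. ∎

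*Proof of Theorem 1.3(ii).* Now $\sum_nh_n\Delta_n<\infty$. By (3.4), we can fix $K\ge1$ such that $g_n\ge Km_n$ implies $I_n\supset(U_{n+1},U_n)$. By (3.6), the indices with $g_n<Km_n$ satisfy
$$\sum b_n|I_n|\le C\sum h_n\Delta_n<\infty .$$
The other indices have $E_n\le1$. So $J(g)$ is finite if and only if
$$J^0(g)=\int_0^\infty\sup_nb_n\mathbf 1_{I_n}(a)\,da$$
is finite.

Let $A\ge1$. By Lemma 3.4(ii), the interval $I_n(Ag)\supset I_n(g)$ is at most $A$ times as long as $I_n(g)$. The Vitali covering lemma gives $|\bigcup_{n\in\mathcal S}I_n(Ag)|\le3A\,|\bigcup_{n\in\mathcal S}I_n(g)|$ for every index set $\mathcal S$. Integrating over level sets, we obtain $J^0(Ag)\le3A^2J^0(g)$. Thus the finiteness of $J(Ag)$ does not depend on $A>0$, and case (iii) is excluded.

Suppose now that $r^{-d}g(r)$ is non-increasing. For $a\in(U_{k+1},U_k)$, the supremum in $J^0$ is at most $b_k$, and it equals $b_k$ if $g_k\ge Km_k$. The remaining indices $k$ contribute a finite amount to $\sum_kb_k\Delta_k$. So $J^0(g)<\infty$ if and only if $\sum_kb_k\Delta_k<\infty$, which is the stated condition. ∎

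*Proof of Corollary 1.4 and of (1.4).* Let $f\ge0$ be non-increasing. By Fubini's theorem, the finiteness of $\int_0f\,dU$ is unchanged if $U$ is replaced by a comparable increasing function. By (3.4), we may use $\Lambda(q(r))^{-1/p}$. Note also that $m(r)r^{-d}\asymp\ell(q(r))^{1/p}$ and $1+1/p=d/2$. The change of variable $\lambda=q(r)$ now gives (1.4).

In the setting of the corollary, $\ell$ is constant. So $m(r)\asymp r^d$, $H(0+)<\infty$ and $U(r)\asymp(\log1/r)^{-(d-2)/2}$. Theorem 1.3(ii) gives the result. ∎

### 4.3. Dimension of the range

In this section we assume only $\gamma>1$ and $d\ge3$. Put
$$\Xi(r)=\min_{r\le\rho\le r_*}\rho^{d-2}q(\rho).$$
By (2.1), the right side of (1.1) equals
$$s^*=\limsup_{r\to0}\frac{\log(r^{-d}\,\Xi(r))}{\log(1/r)},$$
and $s^*\ge2$. By (S1), it suffices to prove that $\dim_p\mathcal R=s^*$, $\mathbb N_0$-a.e. Fix a small $\varepsilon>0$.

*Upper bound.* Let $Q\subset\mathbb R^d\setminus\{0\}$ be compact, let $x\in Q$, and let $r$ be small. For $s\in[r,r_*]$, put $\rho=s^{1/(1+\varepsilon)}$. If $s$ is smaller than a suitable constant, Lemma 3.1(ii) gives
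$$\bar u_r(|x|)\le\bar u_\rho(|x|)\le C_{Q,\varepsilon}\,\rho^{d-2}q(s)\le C_{Q,\varepsilon}\,r^{-\varepsilon d}s^{d-2}q(s).$$
For the other values of $s$, the final bound holds because $\bar u_r(|x|)$ is bounded. Hence $\bar u_r(|x|)\le C_{Q,\varepsilon}\,r^{-\varepsilon d}\,\Xi(r)$.

Cover $Q$ by $O(r^{-d})$ balls of radius $r$ centred in $Q$. For small $r$, the expected number of those that meet $\mathcal R$ is at most $r^{-s^*-2\varepsilon d}$. By the Borel–Cantelli lemma along dyadic radii, the upper box dimension of $\mathcal R\cap Q$ is at most $s^*+3\varepsilon d$. Therefore $\dim_p\mathcal R\le s^*$.

*Lower bound.* Put $K=r^{-\varepsilon}$ and $\lambda=c\,K^{2-d}r^{-d}\,\Xi(r)$. The first bound of Lemma 3.5 does not use (A). It shows that, for small $c$,
$$v_{r,\lambda}(x)\le\Xi(r)\,(K\rho)^{2-d},\qquad\rho=|x|\vee r .$$
If $K\rho\le r_*$, the right side is at most $q(K\rho)$, so $\psi'(v_{r,\lambda}(x))\le(K\rho)^{-2}$. If $K\rho>r_*$, it is at most $q(r_*)(r_*/(K\rho))^{d-2}$. This last quantity is bounded, and it tends to $0$ with $r$ for each $x\ne0$.

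For fixed $t$, we have $\mathbf E_0\int_0^t(|\xi_s|\vee r)^{-2}ds\le C_t\log(1/r)$. Hence
$$\mathbf E_0\int_0^t\big(\psi'(v_{r,\lambda}(\xi_s))-\alpha\big)\,ds\le C_t\,r^{2\varepsilon}\log(1/r)+o(1)\longrightarrow0 .$$
By the exponential formula and Jensen's inequality, $\mathbf E_0[\exp(-\lambda\mathcal M_t^*(B_r))]\to1$.

Choose radii tending to $0$ along which $r^{-d}\Xi(r)\ge r^{-s^*+\varepsilon}$. Along a subsequence, a.s. and eventually,
$$\mathcal M^*_t(B_r)\le1/\lambda\le Cr^{s^*-\varepsilon(d-1)} .$$
By (S5), the lower density of $\mathcal M$ with respect to $r^{s^*-\varepsilon d}$ vanishes $\mathcal M$-almost everywhere. By (P1), $\dim_p\mathcal R\ge s^*-\varepsilon d$. This completes the proof of Theorem 1.1. ∎

*The example (1.2).* Each term of the series is a Bernstein function vanishing at $0$, so $\psi$ is a critical branching mechanism. Uniformly for $\lambda\in[\lambda_k,\lambda_{k+1}]$,
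$$\psi'(\lambda)\asymp\lambda_k^{1/2}(\lambda/\lambda_k)^\tau+\lambda/\lambda_k .$$
It follows that $\delta=1+\tau$, $\eta=3/2$ and $\gamma=1+1/(3-2\tau)$. In particular, $2\gamma/(\gamma-1)=8-4\tau$.

Put $\rho_k=\lambda_k^{-1/4}$, so that $\rho_{k+1}=\rho_k^2$. For $\rho\in[\rho_{k+1},\rho_k]$,
$$\rho^{d-2}q(\rho)\asymp\min\Big(\rho_k^{d-6}(\rho_k/\rho)^{2/\tau+2-d},\ \rho_k^{-4}\rho^{d-4}\Big).$$
If $6\le d\le2+2/\tau$ and $r\in[\rho_{k+1},\rho_k]$, this gives
$$\Xi(r)\asymp\min\big(\rho_k^{d-6},\ \rho_k^{-4}r^{d-4}\big).$$
Writing $r=\rho_k^t$, we find
$$s^*=\max_{1\le t\le2}\ \min\Big(d-\frac{d-6}t,\ 4+\frac4t\Big)=8-\frac8{d-2},$$
where the maximum is attained at $t=(d-2)/(d-4)$. This is strictly smaller than $d\wedge(8-4\tau)$ whenever $7\le d<2+2/\tau$, as claimed in Comment 1.1.
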